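\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist{leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\la}{\lambda}
\newcommand{\db}{\bar\partial}
\newcommand{\ti}{\tilde}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Toda shock waves with a finite first moment]{Toda shock waves with a finite first moment in the whole modulation region}
\author{Claude}
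\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that inside the modulation region a Toda shock wave differs from a modulated elliptic wave by $O(t^{-1})$ whenever the initial data have a finite first moment. Previously this required exponential decay. Our estimate covers both Flaschka variables and the whole region, with explicit dependence on the distance to the two boundary rays. We also show that no weaker moment condition suffices, that the order $t^{-1}$ cannot be improved, and that at the rear boundary the exact order of the error is $t^{-1/3}$.
\end{abstract}

\maketitle

\section{Introduction}
We consider the Toda lattice
\be\label{tl}
\begin{split}
\dot b(n,t)&=2\big(a(n,t)^2-a(n-1,t)^2\big),\\
\dot a(n,t)&=a(n,t)\big(b(n+1,t)-b(n,t)\big),
\end{split}\qquad (n,t)\in\Z\times\R_+,
\ee
for real initial data with $a(n,0)>0$ and a finite first moment,
\be\label{mom}
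\sum_{n\ge1}n\big(|a(-n,0)-a|+|b(-n,0)-b|+|a(n,0)-\tfrac12|+|b(n,0)|\big)<\infty.
\ee
The constants $a>0$ and $b$ are subject to
\[
E_0:=b-2a<E_1:=b+2a<-1.
\]
The solution is called a Toda shock wave. The continuous spectrum of its Lax operator is $[E_0,E_1]\cup[-1,1]$.

Bloch and Kodama \cite{BK} described such waves by Whitham theory. Venakides, Deift and Oba \cite{VDO} found periodic asymptotics in a middle region for symmetric data, and the solitons at the wave front were computed in \cite{BEK}. Egorova, Michor and Teschl \cite{EMT} derived the leading terms in all principal regions by the nonlinear steepest descent method of Deift and Zhou \cite{DZ}.

In the modulation region $\xi_{cr}'<n/t<\xi_{cr}$ the leading term was justified by Egorova, Michor, Pryimak and Teschl \cite{EMPT}. They obtain $b(n,t)$ and $a(n,t)^2+a(n-1,t)^2$ up to $O(t^{-1})$, for $n/t$ in compact subintervals and for data which approach the backgrounds at a sufficiently large exponential rate. The middle region was treated in \cite{EM}, also under exponential decay. Modulated waves of the Toda lattice have recently been obtained for soliton condensates as well \cite{MP}.

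\subsection{Modulated elliptic waves}
For $\gamma\in(E_0,E_1]$ let $\mathcal R(\la)=(\la-E_0)(\la-\gamma)(\la^2-1)$ and
\be\label{whit}
\mu=\frac{\int_\gamma^{-1}\la(\la-\gamma)\mathcal R^{-1/2}d\la}{\int_\gamma^{-1}(\la-\gamma)\mathcal R^{-1/2}d\la},\qquad \xi=-\mu-\frac{\gamma-E_0}2 .
\ee
Increasing $\gamma$ multiplies the weight in this average by a nondecreasing function of $\la$. Hence $\mu$ is nondecreasing and $d\xi/d\gamma\le-\frac12$. The range of $\xi$ is the interval $[\xi_{cr}',\xi_{cr})$ of \cite{EMT,EMPT}. We denote the inverse function by $\gamma(\xi)$.

With $\mathcal R^{1/2}>0$ in the gap $(\gamma,-1)$, set
\[
u=x+\I y=\I c_\gamma\int_\gamma^\la\frac{d\la}{\mathcal R^{1/2}},\qquad
\frac{\pi}{c_\gamma}=\int_{E_0}^\gamma\frac{d\la}{|\mathcal R|^{1/2}},\qquad
L=c_\gamma\int_\gamma^{-1}\frac{d\la}{\mathcal R^{1/2}}.
\]
Then $\la(u)$ is an even elliptic function on $\M=\C/(2\pi\Z+2\I L\Z)$. It takes the values $\gamma,E_0,-1,1$ at $0,\pi,\I L,\pi+\I L$. The strip $\Pi=\{0<y<L\}$ covers the upper sheet, and its part $-\pi<x<0$ corresponds to $\im\la>0$. We write $p=\pi+\I y_p\in\Pi$ for the pole of $\la(u)$.

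Let $W$ be the Wronskian of the Jost solutions (see Section \ref{s2}), let $\la_j$ be the eigenvalues, and put
\[
w(\la)=\sqrt{(\la-E_0)(E_1-\la)}\;|W(\la)|^{-2},\qquad E_0<\la<E_1 .
\]
The phase shift is
\be\label{Delta}
\begin{split}
\Delta=\frac{c_\gamma}{L}\bigg(&\frac1{2\pi}\int_{E_0}^\gamma\frac{\log(w|\mathcal R|^{1/2})}{|\mathcal R|^{1/2}}d\la
-\frac1{4\pi}\int_{-1}^1\frac{\log((\la-E_0)(\la-\gamma))}{|\mathcal R|^{1/2}}d\la\\
&+\sum_{\la_j<E_0}\int_{\la_j}^{E_0}\frac{d\la}{|\mathcal R|^{1/2}}\bigg).
\end{split}
\ee
For $\gamma=\gamma(\xi)$ let $\{\hat a(n,t,\xi),\hat b(n,t,\xi)\}$ be the finite gap solution of \eqref{tl} with spectrum $\sigma(\xi)=[E_0,\gamma]\cup[-1,1]$ and initial Dirichlet divisor $\pi-p-2\I L\Delta\in\M$. Setting $\xi=n/t$ gives the modulated elliptic wave.

\subsection{Main results}
\begin{theorem}\label{th1}
Assume \eqref{mom}. There is a constant $C$ such that for all $t\ge1$ and $n\in\Z$ with $\xi=n/t\in[\xi_{cr}',\xi_{cr})$,
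\be\label{main}
|a(n,t)-\hat a(n,t,\xi)|+|b(n,t)-\hat b(n,t,\xi)|\le\frac{C}{t\,(\gamma(\xi)-E_0)\,\big(E_1-\gamma(\xi)+t^{-2/3}\big)} .
\ee
\end{theorem}

Eigenvalues and resonances are allowed. The bound is $O(t^{-1})$ on compact subintervals of $(\xi_{cr}',\xi_{cr})$ and $O(t^{-1/3})$ up to $\xi_{cr}'$. For the data of \cite{EMPT}, their main term $\hat b$ and ours are almost periodic along each interior ray and their difference tends to zero, so they coincide.

Both rates are sharp.

\begin{theorem}\label{th2}
Assume \eqref{mom}.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $I\subset(\xi_{cr}',\xi_{cr})$ be an open interval. The estimate $b(n,t)-\hat b(n,t,\frac nt)=o(t^{-1})$, uniformly for $\frac nt\in I$, fails for the given data or for their translate by one site.
\item There are points $(n,t)$ with $t\to\infty$ and $0<n-\xi_{cr}'t\le1$ at which $|b(n,t)-\hat b(n,t,\frac nt)|\ge ct^{-1/3}$ for some $c>0$.
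\end{enumerate}
\end{theorem}

The last section of \cite{EMPT} suggests that the error remains $O(t^{-1})$ up to $\xi_{cr}'$ if $E_1$ is non-resonant. By (ii) this is never the case. The hypothesis \eqref{mom} is sharp as well.

\begin{theorem}\label{th3}
Let $1\le\alpha_n=o(n)$. Let $X$ be the space of initial data satisfying \eqref{mom} with the factor $n$ replaced by $\alpha_n$, with the weighted $\ell^1$ metric. For all but countably many $\xi\in(\xi_{cr}',\xi_{cr})$ there is a dense $G_\delta$ set of data in $X$ such that
\[
\limsup_{t=n/\xi\to\infty}t\,|b(n,t)-\ti b(n,t)|=\infty
\]
for every finite gap solution $\{\ti a,\ti b\}$ with spectrum $\sigma(\xi)$.
\end{theorem}

\subsection{Remarks on the method of proof}
\begin{itemize}
\item We use the $g$-function of \cite{EMT} and a multivalued Szeg\H o function as in Widom \cite{Wi}. Since the scattering data have no analytic continuation, lenses are opened by the $\db$ method of McLaughlin and Miller \cite{MM}. The Airy parametrix is adapted from \cite{DKMVZ}.
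\item We work with one scalar function on the torus. Piorkowski and Teschl \cite{PT} did so for the model problem of the KdV equation. Here the function is antiperiodic in one direction. Its Cauchy kernel therefore exists for all $(n,t)$, with bounds which persist as $L\to\infty$ at the wave front.
\item Under \eqref{mom}, taking absolute values near the fixed spectral edges loses a logarithm. We avoid this by treating the first iterate as an oscillatory integral and the remainder by the Hardy--Littlewood--Sobolev inequality.
\item At $\xi_{cr}'$ a soft edge meets a hard edge. For analytic data such a collision is known to produce Painlev\'e functions, see \cite{CK} for random matrices and \cite{FWZ} for the mKdV equation. We need only a Marchenko equation with Airy kernel.
\end{itemize}

\section{The scattering data and the $g$-function}\label{s2}
We abbreviate
\[
\delta_0=\gamma-E_0,\qquad \delta_1=E_1-\gamma,\qquad T=t\delta_0,\qquad R=\sqrt{\delta_1}.
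\]
The constants $c,C>0$, and those implied by $O$ and $\asymp$, do not depend on $n,t,\gamma$. We fix a small $\eta>0$ and a smooth nonincreasing $\chi_0$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Area measure is denoted by $dA$.

\subsection{The Wronskian}
Let $\la=\frac12(z+z^{-1})=b+a(\zeta+\zeta^{-1})$ with $|z|,|\zeta|\le1$. We use the following standard consequences of \eqref{mom} (\cite{EMT08,EMT09}, \cite[Ch.\ 10, 13]{Te}). The equation
\[
a(n-1,t)\psi(n-1)+b(n,t)\psi(n)+a(n,t)\psi(n+1)=\la\psi(n)
\]
has Jost solutions
\[
\psi(\la,n,t)\sim z^n\E^{t(z-z^{-1})/2}\ \ (n\to+\infty),\qquad
\psi_\ell(\la,n,t)\sim\zeta^{-n}\E^{ta(\zeta^{-1}-\zeta)}\ \ (n\to-\infty).
\]
They are holomorphic off $[-1,1]$ and $[E_0,E_1]$ respectively, real on the rest of $\R$, and continuous up to both sides of the cut. Both satisfy $\dot\psi(n)=a(n)\psi(n+1)-a(n-1)\psi(n-1)$. Hence
\[
W=a(n)\big(\psi_\ell(n)\psi(n+1)-\psi_\ell(n+1)\psi(n)\big)
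\]
does not depend on $n,t$, nor does $\psi_\ell/\psi$ at an eigenvalue. The function $W$ has simple zeros at the finitely many $\la_j$, which lie off the bands. Apart from these it can vanish only at band edges.

As $\la\to\infty$, the functions $\psi\la^n\E^{t\la}$, $\psi_\ell\la^{-n}\E^{-t\la}$ and $W/\la$ have nonzero limits, and
\be\label{rec}
\begin{split}
a(n-1)\psi(n-1)/\psi(n)&=\la-b(n)-a(n)^2\la^{-1}+O(\la^{-2}),\\
\psi(n)\psi_\ell(n)/W&=-\la^{-1}-b(n)\la^{-2}+O(\la^{-3}).
\end{split}
\ee
On the upper sides of the cuts the scattering relations read
\be\label{scat}
2\im\frac{\psi_\ell}W=w\psi\ \text{ on }(E_0,E_1),\qquad
2\im\frac{\psi}W=\frac{\sqrt{1-\la^2}}{|W|^2}\psi_\ell\ \text{ on }(-1,1).
\ee

Let $\mathcal B$ be the space of functions $F(\E^{\I\theta})$ such that $F$ and $\frac d{d\theta}(F\sin\theta)$ have absolutely convergent Fourier series. It is a Banach algebra by the Leibniz rule. By the Wiener--L\'evy theorem and the chain rule, it is preserved under composition with functions holomorphic near the range of $F$. The next lemma refines the Wiener algebra property of scattering data proved in \cite{EHT}.

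\begin{lemma}\label{lW}
There are $l_0,\dots,l_3\in\{0,1\}$ such that
\[
W=(1+\zeta)^{l_0}(1-\zeta)^{l_1}W_\ell=(1+z)^{l_2}(1-z)^{l_3}W_r .
\]
Here $W_\ell$ is continuous and nonzero on some annulus $1-c\le|\zeta|\le1$ and belongs to $\mathcal B$ on $|\zeta|=1$. The same holds for $W_r$ in the variable $z$.
\end{lemma}

\begin{proof}
Fix one band. After a reflection and an affine change of $\la$, we deal with the solution $\psi_n\sim\zeta^n$ of
$a_{n-1}\psi_{n-1}+b_n\psi_n+a_n\psi_{n+1}=(\zeta+\zeta^{-1})\psi_n$, where $v_n=|a_n-1|+|b_n|$ satisfies $\sum_{n\ge1}nv_n<\infty$. Then $W$ is the Wronskian of $\psi$ with a nontrivial solution which is holomorphic in $\la$ near the band.

The function $\phi_n=\zeta^{-n}\psi_n\prod_{j\ge n}a_j$ solves
\[
\phi_n=1+\sum_{m>n}\frac{1-\zeta^{2(m-n)}}{1-\zeta^2}\big(\zeta^2(1-a_m^2)\phi_{m+1}-\zeta b_m\phi_m\big).
\]
The fraction has norm $O(m-n)$ in $\mathcal B$, so the iteration converges in $\mathcal B$ and uniformly on the closed disc. Thus $\psi_n,W\in\mathcal B$.

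Suppose that $W=0$ at $\zeta=1$. For large $n$ let $\psi^0_n=\psi_n|_{\zeta=1}>0$ and $q_n=\psi^0_{n+1}/\psi^0_n$. The equation for $\phi_n$ gives $|q_n-1|\le C\sum_{m\ge n}v_m$, whence $\sum n(q_n-1)^2<\infty$. From $a_nq_n+a_{n-1}/q_{n-1}+b_n=2$ we then get $\sum n|q_n-q_{n-1}|<\infty$.

Let $Y_n=a_n(\psi_n^0\psi_{n+1}-\psi^0_{n+1}\psi_n)$. The identity $Y_n-Y_{n-1}=(\zeta+\zeta^{-1}-2)\psi_n^0\psi_n$ shows that $(\zeta-1)^{-1}(a_n\psi_n^0\psi_{n+1}^0)^{-1/2}Y_n$ is the Jost solution for the coefficients
\[
(a_na_{n+1}q_{n+1}/q_n)^{1/2},\qquad 2-a_n(q_n+q_n^{-1}).
\]
These again have a finite first moment. So for a fixed large $n$, the function $Y_n/(\zeta-1)$ lies in $\mathcal B$, is continuous on the closed disc, and is nonzero at $1$.

The other solution equals a nonzero multiple of $\psi^0$ plus $(\zeta-1)^2$ times a holomorphic function. Hence $W/(\zeta-1)\in\mathcal B$ is continuous and nonzero at $1$. The point $-1$ is treated in the same way, and partial fractions combine the two.
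\end{proof}

Write $\zeta=-\E^{\I\theta}$. The even function $h=\log|W_\ell|^2\in\mathcal B$ equals $\sum_{k\ge1}c_k\frac{\sin k\theta}{k\sin\theta}$ with real $c_k$ and $\sum|c_k|<\infty$. We extend it to complex $\theta$ by
\[
h=\sum_{k\ge1}c_k\,\chi_0(k|\im\theta|)\frac{\sin k\theta}{k\sin\theta}.
\]
This is a bounded continuous function of $\la\in\C$, smooth off the band, and
\be\label{dh}
|\db_\theta h|\le\frac{C}{|\sin\theta|}\sum_k|c_k|\,\mathbf 1_{\{1\le k|\im\theta|\le2\}}.
\ee
We extend $\ti h=\log|W_r|^2$ in the same way. In estimates, $|c_k|$ stands for the larger of the two $k$th coefficients. The weight $w$ is extended by
\be\label{w}
w=a^{l_0+l_1}(\la-E_0)^{1/2-l_0}(E_1-\la)^{1/2-l_1}\E^{-h}.
\ee

\subsection{The $g$-function}
For any $\gamma$, let $\Omega$ and $\omega$ be the odd Abel integrals on $\M$ which vanish at $0$, have zero period over the gap, and are singular only at $\pm p$, with $\Omega=-\la+O(1)$ and $\omega=-\log\la+O(1)$ at $p$. Their increments over $[0,2\pi]$ are denoted by $-2\pi\I B_0$ and $-2\pi\I B_1$, where $B_0,B_1\in\R$. Put
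\[
g=\Omega+\xi\omega,\qquad B=B_0+\xi B_1,\qquad \beta=\Delta+tB .
\]
Since $t\xi=n\in\Z$, the function $\E^{tg}$ is single valued. It is unimodular on $\partial\Pi$, and $\E^{tg(-\bar u)}=\ol{\E^{tg(u)}}$. For $\gamma=\gamma(\xi)$, which we assume unless stated otherwise, \eqref{whit} means that
\be\label{g}
g'(u)=-\I c_\gamma^{-1}(\la-\mu)(\la-\gamma).
\ee
We note that
\be\label{B}
B_0\ne0,\qquad \partial_\gamma B(\gamma,\xi)=0\ \text{ at }\gamma=\gamma(\xi).
\ee
Indeed, if $B_0=0$, then $\Omega$ is elliptic with equal nonzero residues at its two poles, which is impossible. By \eqref{g}, the $\gamma$-derivative of $dg$ at fixed $\la$ and $\xi$ has no poles. Its gap period is zero, so it vanishes.

Let $u_j\in\Pi$ correspond to $\la_j$, and let $\la(\I y_1)=E_1$ with $0\le y_1<L$. We call $\I(0,y_1]$ the slit, $\{0\le y\le2\eta|\sin\frac x2|\}$ the lower lens, and $\{L-2\eta\le y\le L\}$ the upper lens. All estimates are stated for $|x|\le\pi$.

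\begin{lemma}\label{lg}
\begin{enumerate}[label=\rm(\alph*)]
\item $c_\gamma\asymp1$ and $L\asymp1+|\log\delta_0|$. The points $p,u_j$ lie within distance $C$ of the line $y=L$. Their distance from each other, from $\partial\Pi$ and from the slit is at least $c$, and $L-y_1\ge c$.
\item In the lower lens
\[
\re g\asymp\delta_0|u|^2y,\qquad \im\theta\asymp\frac{\sqrt{\delta_0}\,|u|y}{R+|u|},\qquad
\Big|\frac{\theta'(u)}{\sin\theta}\Big|\asymp\frac{|u|}{|u^2-\pi^2|(R+|u|)^2}.
\]
\item In the upper lens $-\re g\asymp-\log|z|\asymp L-y$ and $|z'(u)|\asymp1$.
\item On the slit $g\le-c\delta_0y^3$. Moreover $\re g(u_j)\ge c$ if $\la_j<E_0$, and $\re g(u_j)\le-c$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The quantities $c_\gamma$ and $\mu$, and for $\la\ne E_0$ also $u(\la)-\I L$ and $\re g$, extend continuously to $\gamma=E_0$. We have $\gamma<\mu<-1$ on all of $[E_0,E_1]$. By \eqref{g}, $\re g$ is positive for $\la<E_0$, and negative in the gap and for $\la>1$. Compactness and the integral defining $L$ give (a), (c) and the second part of (d).

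Substitute $\la=\gamma-\delta_0\sin^2\frac\varphi2$, so that $du=c_\gamma(\la^2-1)^{-1/2}d\varphi$. The map $u\mapsto\varphi$ fixes $\pi\Z$, and $|\varphi'|\asymp1$ in a fixed strip around $\R$ and on the slit. Further,
\[
4a\sin^2\tfrac\theta2=\delta_0\cos^2\tfrac\varphi2,\qquad 4a\cos^2\tfrac\theta2=\delta_1+\delta_0\sin^2\tfrac\varphi2,\qquad
\Big(\frac{d\theta}{d\varphi}\Big)^2=\frac{\delta_0\sin^2\frac\varphi2}{\delta_1+\delta_0\sin^2\frac\varphi2}.
\]
In the lower lens $\sin^2\frac\varphi2$, $\theta'$ and $\I g'$ have argument $O(\eta)$. Integrating in $y$ and using $\delta_0+\delta_1=4a$ gives (b).

On the slit $\la-\gamma\ge c\delta_0y^2$. This proves the first part of (d) for $\la\le(\gamma+\mu)/2$. For larger $\la$ we have $g\le-c$, while $\delta_0L^3\le C$.
\end{proof}

\subsection{The Szeg\H o function}
Let $D$ be meromorphic and zero free in $\Pi$, positive on $\I(0,L)$, with simple poles at $u_j+2\pi\Z$ for $\la_j<E_0$, and with
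\be\label{D}
|D|^2=w|\la'|\ \text{ on }y=0,\qquad |D|^2=|\la'|(1-\la^2)^{-1/2}\ \text{ on }y=L .
\ee
Precisely, $\log|D|$ is the Poisson integral of these boundary values plus the Green functions of the poles. Then $D(-\bar u)=\ol{D(u)}$. Averaging $\log|D|$ in $x$ and using $|\la'|=|\mathcal R|^{1/2}/c_\gamma$ gives $D(u+2\pi)=\E^{2\pi\I\Delta}D(u)$, with $\Delta$ as in \eqref{Delta}.

Outside the discs of radius $\eta$ around the poles,
\be\label{Dest}
|D|^2\asymp\delta_0^{(3/2-l_0)(1-y/L)}\,|1+\E^{\I u}|^{2-2l_0}\,|1-\E^{\I u}|\,|1+R-\E^{\I u}|^{1-2l_1}.
\ee
Indeed, this holds on $\partial\Pi$ by \eqref{w}, and the logarithm of the right side is its own Poisson integral. The Green functions are dominated by those of $\ol\C\setminus[-1,1]$.

Define $r=D/\ol D$ on $y=0$ and $\ti r=\ol{WD}/(WD)$ on $y=L$. By \eqref{w} and \eqref{D},
\be\label{r}
r=r_1\E^{h}W_\ell^{-2},\qquad \ti r=\ti r_1\E^{\ti h}W_r^{-2},
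\ee
where
\[
r_1=\frac{c_\gamma a^{-l_0-l_1}D^2W_\ell^2}{(\la-E_0)^{1-l_0}(E_1-\la)^{\frac12-l_1}\sqrt{(\gamma-\la)(\la^2-1)}},\qquad
\ti r_1=\frac{(-1)^{l_3}\sqrt{(\la-E_0)(\la-\gamma)}}{c_\gamma z^{l_2+l_3}D^2}.
\]
The functions $r_1,\ti r_1$ are holomorphic in their lenses, and $|r_1|,|\ti r_1|\asymp1$ there by \eqref{Dest}. They are unimodular on $\partial\Pi\setminus2\pi\Z$, so they continue across it by reflection. We use \eqref{r} to extend $r$ and $\ti r$ continuously into the lenses.

\section{Reduction to a $\db$ problem on the torus}\label{s3}
In this section $\gamma<E_1$.

\emph{Step 1: Conjugation.} Fix $j\in\{0,1\}$ and define on $\Pi$
\[
F_1=\psi(\la,n-j,t)\,D\,\E^{-tg},\qquad F_2=-\I\la'\,\frac{\psi_\ell(\la,n-j,t)}{WD}\,\E^{tg}.
\]
Under $u\mapsto u+2\pi$ they are multiplied by $\E^{2\pi\I\beta}$ and $\E^{-2\pi\I\beta}$. At $p$ only $F_2$ has a pole if $j=0$, only $F_1$ has one if $j=1$, and this pole is simple.

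Both functions are $O(|u|^{1/2})$ at $0$ and continuous up to the rest of $\partial\Pi$. At $\pi,\I L,\pi+\I L$ this holds because $\la'$ vanishes there, while $WD$ vanishes at most to first order. Inserting \eqref{D} into \eqref{scat}, and noting that $\la'>0$ on $(-\pi,0)$ and $\la'<0$ on $(-\pi,0)+\I L$, we find
\be\label{jump}
\begin{aligned}
F_1(u)-r\E^{-2tg}F_2(u)&=F_2(-u),&& y=0,\\
F_2(u)-\ti r\E^{2tg}F_1(u)&=-F_1(2\I L-u),&& y=L .
\end{aligned}
\ee
On the slit,
\be\label{slit}
F_2(\I y+0)-F_2(\I y-0)=\I\rho\,\E^{2tg}F_1(\I y),\qquad \rho:=\I\la'w/D^2 .
\ee

Thus, away from $p$, we have $\db F_1=F_2\,\mathfrak m_1$ and $\db F_2=F_1\,\mathfrak m_2$ in $\Pi$ for certain measures $\mathfrak m_1,\mathfrak m_2$. The first consists of point masses at the $u_j$ with $\la_j<E_0$. The second consists of point masses at the other $u_j$ and of $\frac\I2\rho\,\E^{2tg}dy$ on the slit. All point masses are $O(\E^{-ct})$ by Lemma \ref{lg}(d) and \eqref{Dest}.

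\emph{Step 2: Spreading the measures.} With $\varrho(v)=\eta\min(1,\im v)$ let
\[
\mathcal S_k(u)=\int\frac{\chi_0(|u-v|/\varrho(v))}{\pi(u-v)}\,d\mathfrak m_k(v),\qquad k=1,2 .
\]
Then $\db\mathcal S_k=\mathfrak m_k-\ti{\mathfrak m}_k$. The function $\ti{\mathfrak m}_k$ arises by spreading a unit mass at $v$ over the disc $|u-v|\le2\varrho(v)$, with a radial density of size $O(\varrho(v)^{-2})$.

Near $0$ the density of $\mathfrak m_2$ is bounded. Its derivative is $O(1/y)$, by Cauchy's estimate for $\la'/D^2$. Hence $\mathcal S_2$ is bounded there.

On the whole slit we have $\la-E_0\le C\delta_0\E^{Cy}$, $\la-\gamma\le C\delta_0y^2\E^{Cy}$ and $1+R-\E^{-y}\asymp R$. The last relation holds because $y_1\asymp R$ if $\delta_1\le2a$, and $R\asymp1$ otherwise. So \eqref{Dest} gives $\rho\le C\E^{Cy}R(E_1-\la)^{-1/2}$. The integral of $(E_1-\la)^{-1/2}dy$ over any segment of length at most one is bounded. Therefore, for $T\ge1$, the part of $\ti{\mathfrak m}_2$ coming from the slit is
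\be\label{m2}
O\big(R^{-1}\E^{-cT|u|^3}\big)\quad\text{for }|u|\ge\eta R .
\ee

\emph{Step 3: Opening the lenses.} Let $\chi=\chi_0\big(y/(\eta|\sin\frac x2|)\big)$ and $\ti\chi=\chi_0((L-y)/\eta)$. For $u\in\Pi$ set
\be\label{f}
f(u)=F_1-(\chi r\E^{-2tg}+\mathcal S_1)F_2,\qquad f(-u)=F_2-(\ti\chi\ti r\E^{2tg}+\mathcal S_2)F_1 .
\ee
The four coefficients have disjoint supports in $\Pi$, which stay away from $p$. Hence \eqref{jump} yields the following.

\begin{lemma}\label{lf}
The function $f$ extends continuously to $\C$, apart from a simple pole at $-p$ (if $j=0$) or at $p$ (if $j=1$) and its translates. It satisfies
\be\label{mult}
f(u+2\pi)=\E^{2\pi\I\beta}f(u),\qquad f(u+2\I L)=-f(u).
\ee
Moreover $f=O(|u|^{1/2})$ at $0$, and $\db f(u)=\nu(u)f(-u)$ in the sense of distributions. For $u\in\Pi$,
\[
\nu(u)=-\E^{-2tg}\db(\chi r)+\ti{\mathfrak m}_1,\qquad \nu(-u)=\E^{2tg}\db(\ti\chi\ti r)-\ti{\mathfrak m}_2 .
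\]
\end{lemma}

We divide $f$ by its residue at $\mp p$ and call the result $f_j$, or again $f$.

\section{Solution of the model problem}\label{s4}
Reduce $\beta$ modulo $1$ to $[0,1)$ and put $\sgn0=1$. For $|y|<2L$ define
\[
K(u)=K_\beta(u)=\frac{\I\E^{\I\beta u}}{\E^{\I u}-1}+\I\sum_{k\in\Z+\beta}\frac{\sgn(k)\,\E^{\I ku}}{1+\E^{2|k|L}} .
\]
Expanding the first term gives
\[
K(u)=-K(u-2\I L)=-\I\sum_{k\in\Z+\beta}\frac{\E^{\I ku}}{1+\E^{-2kL}},\qquad 0<y<2L .
\]
Thus $K$ extends to a meromorphic function with the multipliers \eqref{mult} and a single pole on $\M$, located at $0$ and of residue $1$. By Abel's theorem its only zero is $\pi-2\I L\beta$.

The first formula for $|y|\le L$, and the term with $-1\le k<0$ in the second, give uniformly in $\beta$ and $\gamma$
\be\label{K}
|K(u)|\le C\big(1+\dist_\M(u,0)^{-1}\big),\qquad |K(\pm2p)|\ge\tfrac12\E^{-2(L-y_p)}\ge c .
\ee
Here we also used $K_\beta(-u)=-K_{-\beta}(u)$. An entire function satisfying \eqref{mult} is bounded and antiperiodic, hence zero. So for $\nu=0$ the unique solutions are
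\[
\hat f_0(u)=K(u+p),\qquad \hat f_1(u)=K(u-p).
\]
We write $e_j=f_j-\hat f_j$. ``Near $\pm p$'' means on discs of a fixed small radius.

\begin{lemma}\label{lrec}
Let $\eps,\eps'$ be small.
\begin{enumerate}[label=\rm(\alph*)]
\item If $|e_0|+|e_1|\le\eps$ near $p$, then $|a(n,t)-\hat a(n,t,\xi)|+|b(n,t)-\hat b(n,t,\xi)|\le C\eps$.
\item Fix $\gamma$ and $c_0>0$, and assume
\be\label{good}
\dist(2\beta+y_p/L,\Z)\ge c_0 .
\ee
If $|e_0-\eps\hat f_0(0)K|\le\eps'$ near $\pm p$, with $\eps\in\C$, then $|b(n,t)-\hat b(n,t,\xi)|\ge c|\eps|-C\eps'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\hat f_j\E^{tg}/K_\Delta(u+p)$ is single valued on $\M$. Apart from $\pm p$, it has at most a simple pole at the initial divisor. At $\pm p$ it behaves like a constant times $(\la^{n-j}\E^{t\la})^{\mp1}$. So it is a multiple of the Baker--Akhiezer function of $\{\hat a,\hat b\}$ at $(n-j,t)$, whose two branches are the Weyl solutions \cite[Ch.\ 9, 13]{Te}. In particular
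\be\label{hat}
\hat b(n,t,\xi)=\tfrac12(E_0+\gamma)-\la(u_*),\qquad u_*=\pi-p-2\I L\beta .
\ee
The ratio of the Baker--Akhiezer functions at $n-1$ and $n$ behaves like $(\la/\hat a(n-1,t,\xi))^{\pm1}$ at $\pm p$. Hence $\hat a(n-1,t,\xi)^2=c_\gamma^2|K(2p)K(-2p)|$. As \eqref{K} holds for every $\beta$, we get $\hat a\ge c$ at all sites.

(a) By \eqref{rec}, $f_1/f_0$ is a multiple of $\la-b(n,t)-a(n,t)^2\la^{-1}+O(\la^{-2})$ at $p$. The same holds with hats. Now use Cauchy's estimates and \eqref{K}.

(b) By \eqref{rec}, $f_0(u)f_0(-u)$ is a multiple of $\la-\frac12(E_0+\gamma)+b(n,t)+O(\la^{-1})$ at $p$. On a small circle around $p$ it equals
\[
\hat f_0(u)\hat f_0(-u)+\eps\hat f_0(0)Z(u)+O(\eps'+|\eps|^2),\qquad Z(u)=K(u)\hat f_0(-u)+K(-u)\hat f_0(u).
\]
Both $Z$ and $\hat f_0(u)\hat f_0(-u)$ are even elliptic functions with at most simple poles at $\pm p$, so they are affine in $\la$. The second equals $A(\la-\la(u_*))$ with $|A|\asymp1$. It follows that
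\[
b(n,t)-\hat b(n,t,\xi)=\eps A^{-1}\hat f_0(0)K(u_*)\hat f_0(-u_*)+O(\eps'+|\eps|^2).
\]
The only zero of $\hat f_0$ is $u_*$, and that of $K$ is $u_*+p$. Condition \eqref{good} keeps $2u_*$ away from $0\in\M$, so the coefficient of $\eps$ is bounded below.
\end{proof}

For a function $N\ge0$ on $\M$ let
\[
P_N(u)=\int_\M\big(1+\dist_\M(u,v)^{-1}\big)N(v)\,dA(v).
\]
Splitting the integral at the distance $(\|N\|_1/\|N\|_\infty)^{1/2}$ shows that
\be\label{P}
P_N\le\|N\|_1+C\|N\|_1^{1/2}\|N\|_\infty^{1/2}.
\ee

\begin{lemma}\label{lsn}
Let $f$ satisfy \eqref{mult}, and let $e=f-\hat f_j$ be bounded. Suppose that $\db f=\mathcal Nf$ off the pole, where $\mathcal Nf(u)=\nu_+(u)f(u)+\nu_-(u)f(-u)$ preserves \eqref{mult}. Assume that $|\nu_\pm|\le N$, where $N$ is even, vanishes within distance $c$ of $\pm p$, and has bounded $P_N$. Then
\be\label{ie}
e=\mathcal Cf,\qquad \mathcal Cf(u):=\frac1\pi\int_\M K(u-v)\,\mathcal Nf(v)\,dA(v).
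\ee
If $\sup P_N$ is small enough, then $|e-\mathcal C\hat f_j|\le C\int NP_N\,dA$ near $\pm p$.
\end{lemma}

\begin{proof}
The difference $e-\mathcal Cf$ is entire and satisfies \eqref{mult}, so it vanishes. By \eqref{K}, $|e|\le C(1+\|e\|_\infty)P_N$. Thus $|e|\le CP_N$ if $\sup P_N$ is small. Insert this into $e-\mathcal C\hat f_j=\mathcal Ce$.
\end{proof}

\section{Solution of the parametrix problem}\label{s5}
Here and in Section \ref{s61} we assume that $TR^3\ge M_0$ for a large constant $M_0$. In particular $T$ is large.

\begin{lemma}\label{lrho}
There is a real $\kappa=O(R^{-1})$ such that
\[
|\rho(u)-\E^{2\I\kappa u}|\le C|u|^2R^{-2},\qquad |u|\le4\eta R,\ y\ge0 .
\]
In the part of the lower lens inside this disc, $r=\pm\I/\rho$ for $\mp x>0$.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{w}, \eqref{r} and \eqref{slit}.

For $|u|\le8\eta R$ we have $|\la-\gamma|\le\frac12\min(\delta_0,\delta_1)$. Hence $|\rho|\asymp1$ by \eqref{Dest}, and $|\db\log\rho|=|\db h|\le C|u|R^{-2}$ by \eqref{dh}. Take $\log\rho$ real on the slit. On $\R\setminus\{0\}$ it is imaginary and odd, so it extends to an odd continuous function on the punctured disc.

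The Cauchy transform of the even function $G=\db\log\rho$ over this disc is $O(1)$ and equals
\[
-\frac u\pi\int\frac{G(v)}{v^2}dA+\frac{u^3}\pi\int\frac{G(v)}{v^2(u^2-v^2)}dA .
\]
The first integral is $O(R^{-1})$ and the second is $O(R^{-2}|u|^{-1})$. The difference between $\log\rho$ and this transform is odd and holomorphic, with bounded real part. Its singularity at $0$ is removable. By the Borel--Carath\'eodory inequality it equals $c'u+O(|u|^3R^{-3})$ for $|u|\le4\eta R$, with $c'=O(R^{-1})$.
\end{proof}

Define $\tau$ near $0$ by $tg=-\frac23\tau^3$ and $\tau>0$ on the slit. By \eqref{g}, $\tau$ is odd and holomorphic, $|\tau|\asymp T^{1/3}|u|$, and $\re\tau>0$ for $y>0$. For $k=0,1$ and $y>0$ put
\begin{align*}
F_1^A&=2\sqrt{\pi\tau}\,(-1)^k\Ai^{(k)}(\tau^2)\,\E^{\frac23\tau^3-\I\kappa u},\\
F_2^A&=\sqrt{\pi\tau}\,(-1)^k(\Bi\mp\I\Ai)^{(k)}(\tau^2)\,\E^{-\frac23\tau^3+\I\kappa u},\qquad \pm\im\tau>0 .
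\end{align*}
Direct substitution shows that they satisfy \eqref{slit} and the first line of \eqref{jump}, with $\rho^A=\E^{2\I\kappa u}$ and $r^A=\pm\I/\rho^A$ in place of $\rho$ and $r$. Steps 2 and 3 turn them into functions $f^A_k$ on $|u|<3\eta R$ with $\db f_k^A(u)=\nu^A(u)f_k^A(-u)$.

We use the standard asymptotics of $\Ai$, the Wronskian $\Ai\Bi'-\Ai'\Bi=1/\pi$, and the identity
\be\label{conn}
(\Bi\mp\I\Ai)(X)=2\E^{\mp\I\pi/6}\Ai(\E^{\mp2\pi\I/3}X),
\ee
see \cite[\S\S9.2, 9.7]{DLMF}. They give $f_k^A=\tau^k\E^{-\I\kappa u}(1+O(\tau^{-3}))$ for $|\tau|\ge1$. Indeed, where $\chi=1$ the subtraction in \eqref{f} removes the second exponential of $\Ai$, and the remaining corrections are $O(\E^{-c|\tau|^3})$. For $|\tau|\le1$ we have $f_k^A=O(|\tau|^{1/2})$. Consequently
\[
\Theta(u)=\begin{pmatrix}\E^{-\I\kappa u}&\E^{\I\kappa u}\\ \tau\E^{-\I\kappa u}&-\tau\E^{\I\kappa u}\end{pmatrix}^{-1}
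\begin{pmatrix}f_0^A(u)&f_0^A(-u)\\ f_1^A(u)&f_1^A(-u)\end{pmatrix}
\]
has determinant $1$. It equals $\mathbb I+O(\tau^{-3})$ for $|\tau|\ge1$ and $O(|\tau|^{-1/2})$ for $|\tau|\le1$.

The row $m=(f(u),f(-u))$ and the matrix $\Theta$ satisfy
\[
\db m=mV,\qquad \db\Theta=\Theta V^A,\qquad V=\begin{pmatrix}0&-\nu(-u)\\ \nu(u)&0\end{pmatrix},
\]
where $V^A$ is built in the same way from $\nu^A$. Let $\Theta_1=\mathbb I+\chi_0(|u|/\eta R)(\Theta-\mathbb I)$, which is invertible for large $M_0$. Replacing $u$ by $-u$ interchanges both the rows and the columns of $\Theta_1$. Therefore
\[
\ti m=m\Theta_1^{-1}=(\ti f(u),\ti f(-u))
\]
defines a function $\ti f$, which we extend by \eqref{mult}. It is bounded at $0$ and equals $f$ for $\dist_\M(u,0)\ge2\eta R$. Moreover
\[
\db\ti m=\ti m\ti V,\qquad \ti V=(\Theta_1V-\db\Theta_1)\Theta_1^{-1}.
\]
For $|u|\le\eta R$ this reads $\ti V=\Theta(V-V^A)\Theta^{-1}$.

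Write $N=\|\ti V\|=N_1+N_2$. Here $N_2$ is the part of $N$ in the discs of a small fixed radius $\eta_1\ll\eta$ around the fixed edges $\pi,\I L,\pi+\I L$.

\begin{lemma}\label{lN}
$\|N_1\|_\infty\le CR^{-1}$ and $\|N_1\|_1\le C(TR^2)^{-1}$.
\end{lemma}

\begin{proof}
First take the terms coming from $\db\chi$ and from the slit. They are bounded by
\be\label{env}
CR^{-2}\big(|u|+T^{-1/3}\big)\E^{-cT|u|^3}.
\ee
For $|u|\le\eta R$ this follows from Lemma \ref{lrho}, from $|\db\chi|\le C/|u|$, and from $\|\Theta\|^2\le C(1+|\tau|^{-1})$. For $|u|\ge\eta R$ it follows from Lemma \ref{lg}(b) and \eqref{m2}. The function \eqref{env} satisfies both claimed bounds. So does the term from the cutoff in $\Theta_1$, which is $O(T^{-1}R^{-4})$ on a set of area $O(R^2)$.

Next take $\chi\E^{-2tg}\db r=\chi r\E^{-2tg}\db h$. For $|u|\le T^{-1/3}$ its conjugate by $\Theta_1$ is bounded by \eqref{env}. Elsewhere $\Theta_1$ is bounded. By \eqref{dh} and Lemma \ref{lg}(b), the $k$th summand is at most
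\[
C|c_k|\,|x|(R+|x|)^{-2}\E^{-cTx^2y},\quad\text{and it is supported where}\quad y\asymp\frac{R+|x|}{k\sqrt{\delta_0}\,|x|}.
\]
It is $O(|c_k|/R)$, and its integral is at most
\[
\frac{C|c_k|}{k\sqrt{\delta_0}\,R}\int_\R\exp\Big(-\frac{cTR|x|}{k\sqrt{\delta_0}}\Big)dx\le\frac{C|c_k|}{TR^2}.
\]

Finally, the upper lens and the eigenvalues contribute a bounded function with integral at most $C\sum|c_k|k^{-1}\E^{-ct/k}+C\E^{-ct}\le C/t$.
\end{proof}

\section{Completion of the asymptotic analysis}
\subsection{The fixed edges}\label{s61}
We need an estimate of Stein--Wainger type.

\begin{lemma}\label{losc}
Let $\phi$ be real, smooth and odd on $[-s_0,s_0]$, with $|\phi'|\ge c$ and $|\phi'''|\asymp1$. Let $\alpha\in C^1$ be supported in this interval. Then for all real $k\ne0$ and large $T$,
\[
\Big|\int\alpha(s)\frac{\E^{\I ks}-1}{ks}\E^{\I T\phi(s)}ds\Big|\le\frac CT\|\alpha\|_{C^1}.
\]
\end{lemma}

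\begin{proof}
If $|k|\le cT/2$, write the fraction as $\I\int_0^1\E^{\I\varsigma ks}d\varsigma$ and integrate by parts in $s$.

Otherwise it suffices to bound the principal value of $\int\alpha\E^{\I\Phi}ds/s$, where $\Phi=T\phi+k's$, uniformly in $k'\in\R$. We may replace $\alpha$ by $\alpha(0)$. By oddness this leaves $\int_0^{s_0}\sin\Phi\,ds/s$. On $[0,T^{-1/3}]$ we have $\sin\Phi=\sin(\Phi'(0)s)+O(Ts^3)$, which gives a bounded contribution. By van der Corput's lemma \cite[Ch.\ VIII]{St}, the integral of $\E^{\I\Phi}$ over any subinterval is $O(T^{-1/3})$. Integration by parts then bounds the contribution of $[T^{-1/3},s_0]$.
\end{proof}

\begin{lemma}\label{lN2}
We have $\sup P_{N_2}\to0$ as $T\to\infty$, uniformly in $\gamma$, and $\|N_2\|_{4/3}\le CT^{-1/2}$. The operator $\mathcal C$ associated with $\ti V$ satisfies $|\mathcal C\hat f_j|\le C(TR^2)^{-1}$ near $\pm p$.
\end{lemma}

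\begin{proof}
Let $\mathfrak n(u)=|u|^{-1}\mathbf 1_{\{c\le|y|\le C\}}$. It belongs to $L^{4/3}(\C)\cap L^\infty(\C)$, so $\mathfrak n*|u|^{-1}$ is bounded. By \eqref{dh} and Lemma \ref{lg}, at each of the three edges $u_e$,
\[
N_2(u_e+u)\le C\sum_k|c_k|\,s_k\,\mathfrak n(s_ku)\,\E^{-cT/s_k},
\]
where $s_k=k\sqrt{\delta_0}$ if $u_e=\pi$ and $s_k=k$ otherwise. Scaling gives
\[
P_{N_2}\le C\sum|c_k|\E^{-cT/k}\to0,\qquad \|N_2\|_{4/3}\le C\sum|c_k|s_k^{-1/2}\E^{-cT/s_k}\le CT^{-1/2}.
\]

By Lemma \ref{lN}, it remains to bound the part of $\mathcal C\hat f_j$ cut out by $\alpha(v)=\chi_0(|v-u_e|/\eta_1)$. Let $u_e=\pi$, and put $\Xi(v)=K(u-v)\hat f_j(-v)$, which is holomorphic and bounded near $\pi$. By Stokes' theorem
\[
\int_\Pi\alpha\,\Xi\,\db(r\E^{-2tg})\,dA=\frac1{2\I}\int_\R\alpha\,\Xi\,r\E^{-2tg}dv-\int_\Pi\Xi\,r\E^{-2tg}\,\db\alpha\,dA .
\]
The last term is $O(T^{-1})$, since $|\E^{-2tg}|\le\E^{-cTy}$ there.

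On $\R$ we have $r=r_1\ol{W_\ell}/W_\ell$, with $r_1$ holomorphic and bounded in a fixed disc around $\pi$. By Lemma \ref{lW},
\[
\frac{\ol{W_\ell}}{W_\ell}=\sum_{k\ne0}c_k'\frac{\E^{\I k\theta}-1}{k\sin\theta},\qquad\sum|c_k'|<\infty .
\]
We pass to the variable $s=\theta/\sqrt{\delta_0}$, for which $|ds/dv|\asymp1$ and $\la=E_0+a\delta_0s^2+O(\delta_0^2s^4)$. Up to a unimodular constant $\E^{-2tg}=\E^{\I T\phi(s)}$, where $\phi$ is odd, holomorphic and bounded in a fixed disc, and
\[
\phi'(s)=2\delta_0^{-1/2}(\mu-\la)\Big(\frac{(\gamma-\la)(E_1-\la)}{\la^2-1}\Big)^{1/2}.
\]
Since $\mu<-1$, the $\la$-derivative of $\log\phi'$ at $E_0$ is at most $-1/(2\delta_0)$. Hence $|\phi'(0)|\asymp|\phi'''(0)|\asymp1$. For small $\eta_1$, Lemma \ref{losc} applies to each term of the series and gives $O(T^{-1})$.

At the other two edges we use $\ti r$, the variable $\la=\pm\cos s$ and the large parameter $t$. There $|\phi'|=2(\la-\mu)\big((\la-\gamma)/(\la-E_0)\big)^{1/2}$. Its logarithmic derivative in $\la$ is at least $(\la-\mu)^{-1}\ge c$, so the same argument applies.
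\end{proof}

By \eqref{P} and Lemma \ref{lN}, $P_{N_1}\le C(TR^3)^{-1/2}$. So Lemma \ref{lsn} applies to $\ti f$ if $M_0$ is large. The Hardy--Littlewood--Sobolev inequality gives
\[
\int NP_N\,dA\le2\|N_1\|_1\sup P_N+C\|N_2\|_{4/3}^2\le C(TR^2)^{-1}.
\]
Hence $|e_j|\le C(t\delta_0\delta_1)^{-1}$ near $\pm p$. Since $TR^3\ge M_0$ forces $\delta_1\ge ct^{-2/3}$, Lemma \ref{lrec}(a) proves \eqref{main} in this case.

If $TR^3<M_0$ and $\delta_1\ge2a$, then $T\le C$, and \eqref{main} holds because its left side is bounded. The same applies to bounded $t$. It remains to treat $\delta_1\le Ct^{-2/3}$ with $t$ large.

\subsection{The rear boundary}\label{s62}
Let $d=E_1-\gamma(\xi)\le Ct^{-2/3}$, so that $0\le\xi-\xi_{cr}'\le Ct^{-2/3}$. We now build $\M$, $D$ and $g=\Omega+\xi\omega$ with $\gamma=E_1$.

This changes the finite gap solution at $(n,t)$ by
\be\label{cmp}
O(\sqrt d+td^2).
\ee
Indeed, that solution is a smooth function of $\gamma$ and $\beta\bmod1$. By \eqref{B}, $tB$ changes by $O(td^2)$. In \eqref{Delta} all terms are smooth in $\gamma$ except the integral of $\log w$, in which we substitute $\la=E_0+\delta_0\sin^2\vartheta$. Lemma \ref{lW} gives $|(\log w)'|\le C/((\la-E_0)(E_1-\la))$. So this integral changes by at most $Cd+C\int_0^{\pi/2}\log(1+Cd\tan^2\vartheta)\,d\vartheta=O(\sqrt d)$.

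There is now no slit, and $r_1$ is holomorphic at $0$. Since $r(x)r(-x)=1$, we have $r(0)=\pm1$. We repeat Section \ref{s3} with
\[
\chi=\chi_0\Big(y\,\eta^{-1}\big(\sin^2\tfrac x2+t^{-2/3}\big)^{-1/2}\Big).
\]
Lemma \ref{lf} remains valid, except that $f$ need not vanish at $0$. Formula \eqref{g} for $\xi_{cr}'$ shows that on the support of $\chi$
\[
t\re g\ge ct|u|^2y-Ct^{1/3}y\ge c't|u|^2y-C .
\]
The bounds on $\re g$ in the upper lens and at the $u_j$ persist.

Write $\nu=\nu_1+\nu_2$ with $\nu_1=-r\E^{-2tg}\db\chi$. Then
\be\label{nu12}
|\nu_1|\le Ct^{1/3}\E^{-ct|u|^3},\qquad \sup P_{|\nu_2|}\to0,\qquad\|\nu_2\|_1=o(t^{-1/3}).
\ee
Away from $0$, the last two claims follow as in Lemmas \ref{lN} and \ref{lN2}. Near $0$ we have $|\nu_2|\le C\sum|c_k|\,k\,\mathfrak n(ku)\E^{-ct|u|^2/k}$. The function multiplying $|c_k|$ has potential $O(\E^{-ct/k^3})$ and integral $O(k^{-1}\log(2+k^3/t)\E^{-ct/k^3})$. This integral is $O(t^{-1/3})$ uniformly in $k$, and $o(t^{-1/3})$ for each $k$. Dominated convergence gives \eqref{nu12}.

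Let $U=c_1t^{1/3}u$, where $c_1>0$ is chosen so that
\[
-2tg=\I(U^3/3+sU)+o(1)
\]
locally uniformly in $U$. Here $s=O(t^{2/3}(\xi-\xi_{cr}'))$ is real and bounded.

\begin{lemma}\label{lrear}
$e_j=O(t^{-1/3})$ near $\pm p$. If $s\to0$, then $e_j=c_*t^{-1/3}\hat f_j(0)K+o(t^{-1/3})$ near $\pm p$, with a constant $c_*\ne0$.
\end{lemma}

\begin{proof}
Take a sequence $t\to\infty$ along which $s$ and $\beta\bmod 1$ converge, and put $Q=1+\|e_j\|_\infty$. Divide \eqref{ie} by $Q$. By \eqref{nu12}, the part with $\nu_2$ tends to zero uniformly. The part with $\nu_1$ is equicontinuous in $U$ and is $O((1+|U|)^{-1})$.

Along a subsequence, therefore, $\hat f_j(0)/Q\to A$ and $e_j/Q\to G(U)$, where $\sup|G|=\lim\|e_j\|_\infty/Q$ and
\[
G(U)=\frac1\pi\int_\C\frac{\nu_\infty(V)\,(A+G(-V))}{U-V}\,dA(V),\qquad \nu_\infty=-r(0)\E^{\I(V^3/3+sV)}\db\chi_\infty .
\]
Here $\chi_\infty$ is the limit of $\chi$, and $\nu_\infty$ is supported in $\im V\ge c$.

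For $\im U\ge0$ this equation gives $G(-U)=\int_0^\infty\phi(X)\E^{\I XU}dX$, with the exponentially decaying function
\[
\phi(X)=\frac\I\pi\int\nu_\infty(V)\,(A+G(-V))\,\E^{\I XV}dA(V).
\]
By Stokes' theorem, $\frac\I\pi\int\nu_\infty\E^{\I XV}dA=-r(0)\Ai(s+X)$. Therefore
\be\label{mar}
-r(0)\phi(X)=A\Ai(s+X)+\int_0^\infty\Ai(s+X+Y)\phi(Y)\,dY,\qquad X\ge0 .
\ee

Suppose $Q\to\infty$. Then $A=0$ and $\phi\ne0$. The kernel $\Ai(s+X+Y)$ defines a unitary operator on $L^2(\R)$. Comparing norms in \eqref{mar}, we see that the integral vanishes for $X<0$. It is entire in $X$, so $\phi=0$, a contradiction. Hence $Q$ is bounded, and $|e_j|\le C\|\nu\|_1\le Ct^{-1/3}$ near $\pm p$.

Now let $s\to0$. On $\R_+$ the function $\Ai$ is positive and decreasing, with integral $\frac13$. So the unique bounded solution of \eqref{mar} is $A\phi_*$, where
\[
\|\phi_*\|_\infty\le\tfrac32\Ai(0),\qquad|\phi_*(0)|\ge\Ai(0)-\tfrac13\|\phi_*\|_\infty>0 .
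\]
Passing to the limit in \eqref{ie} near $\pm p$ gives the second claim, with $c_*=-\I\phi_*(0)/c_1$.
\end{proof}

Lemma \ref{lrear}, Lemma \ref{lrec}(a) and \eqref{cmp} bound the left side of \eqref{main} by $Ct^{-1/3}$. This completes the proof of Theorem \ref{th1}.

\section{Optimality}
\begin{proof}[Proof of Theorem \ref{th2}]
(i) Suppose the estimate holds for both sets of data. Then $b(n,t)$ is approximated up to $o(t^{-1})$ by two finite gap solutions, with moving edges $\gamma(\frac nt)$ and $\gamma(\frac{n-1}t)\ge\gamma(\frac nt)+c/t$.

By \eqref{hat}, $\hat b\le\frac12(E_0-\gamma)$, with equality for one value of $\beta\bmod1$. Fix a large $|n|$ and let $\frac nt$ run through a compact subinterval of $I\setminus\{0\}$. Then $\Delta$ varies continuously and stays bounded, while $\partial_t(tB)=B_0\ne0$ by \eqref{B}. So the first approximation attains its upper bound at some $t$. There it exceeds the second by at least $c/(2t)$, a contradiction.

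(ii) If $0<n-\xi_{cr}'t\le1$, then $s\to0$, and $d\le2/t$ because $d\xi/d\gamma\le-\frac12$. So \eqref{cmp} is $O(t^{-1/2})$. For $\gamma=E_1$ we have $\beta=\Delta+tB_0+nB_1$ with $B_0\ne0$. Varying $t$ at fixed $n$, we can therefore achieve \eqref{good}. Now apply Lemmas \ref{lrear} and \ref{lrec}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By \eqref{B}, $\frac d{d\xi}(B/\xi)=-B_0/\xi^2\ne0$. So all but countably many $\xi$ satisfy $\xi\ne0$ and $2B/\xi\notin\Z$. Fix such a $\xi$.

\emph{Step 1: A uniform bound.} Let $X_m$ consist of the data for which some finite gap solution with spectrum $\sigma(\xi)$ satisfies $t|b(n,t)-\ti b(n,t)|\le m$ at all points $t=n/\xi>0$. This set is closed, since the Toda flow is continuous in $\ell^\infty$ and the isospectral torus is compact. By Baire's theorem it suffices to show that $X_m$ has no interior point.

Suppose it has one. Then $X_m$ contains a ball whose centre coincides with the backgrounds for large $|n|$. We may assume that $W(\pm1)\ne0$ for the centre. Indeed, $W$ is affine in $b(n,0)$ with slope $\pm\psi(n)\psi_\ell(n)$, and at a resonance this slope is nonzero for large $n$.

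For data in the ball which satisfy \eqref{mom}, Theorem \ref{th1} gives $\hat b-\ti b\to0$ along the ray. Both sequences are almost periodic, so they are equal. Thus
\be\label{unif}
t\,|b(n,t)-\hat b(n,t,\xi)|\le m\qquad\text{for all such data and all }t=n/\xi>0 .
\ee

\emph{Step 2: A distant perturbation.} Fix $M>0$ and let $\eps=M/k$ with $k$ large. In the centre, multiply $a(-k-1,0)$ by $\sqrt{1+\eps}$ and $a(-k,0)$ by $\sqrt{1-\eps}$. The new data lie in the ball, because $\alpha_k=o(k)$. We mark their objects by a subscript $k$.

Two steps of the recurrence show that just to the right of the perturbation the left Jost solution is $(1-\eps^2)^{-1/2}(\zeta^{-n}-\eps\zeta^{2k+n})$. Hence
\[
W_k=(1-\eps^2)^{-1/2}\,W\,(1-\eps\zeta^{2k}S),
\]
where $S$ is the meromorphic continuation of $\ol W/W$ from $|\zeta|=1$. Away from $[E_0,E_1]$ and from the $\la_j$, the term $\zeta^{2k}S$ is exponentially small in $k$. So the resonances are unchanged. By Rouch\'e's theorem, the eigenvalues and their residue constants converge exponentially fast to those of the centre. It follows that $\log|D_k/D|=O(\eps)$ away from the poles, and that $\Delta_k\to\Delta$.

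Near $\gamma+\I0$ we have $\theta=\theta(\gamma)+c_2t^{-2/3}\tau^2+O(u^4)$ with $c_2>0$. Pass to a sequence of $k$ along which $(\zeta^{2k}S)(\gamma+\I0)\to\E^{\I\vartheta}$. Given $q>0$, choose for each $k$ a point $(n,t)$ on the ray such that $2c_2kt^{-2/3}\to q$. Since $2B/\xi\notin\Z$, one of any two consecutive points of the ray satisfies \eqref{good} with a fixed $c_0$. So we may assume \eqref{good} too.

\emph{Step 3: The local limit.} For the centre and for the new data we carry out Sections \ref{s3} and \ref{s5} with the holomorphic extensions of $\E^h=|W_\ell|^2$ and $\E^{\ti h}=|W_r|^2$. Thus
\[
w/w_k=(1-\eps\zeta^{2k}S)(1-\eps\zeta^{-2k}S^{-1})/(1-\eps^2).
\]
Now $\db r_k=\db\ti r_k=0$ and $|r_k|\le C\E^{Ck}$. Hence, for $|u|\ge\eta R$, the matrix $\ti V_k$ is exponentially small, apart from the term due to the cutoff in $\Theta_1$.

Locally uniformly in $\tau\in\C$ we have $\eps^{-1}\log(w_k/w)\to2\cos(\vartheta+q\tau^2)$. The bounded harmonic functions $\eps^{-1}\log|D_k/D|^2$ converge in $\re\tau>0$ to the bounded harmonic function with these boundary values. This is the real part of $\sum_\pm\E^{\pm\I(\vartheta+q\tau^2)}\operatorname{erfc}(\sqrt{\pm\I q}\,\tau)$.

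After odd reflection, therefore, $\eps^{-1}\log(\rho_k/\rho)$ converges locally uniformly in $\C$ to
\[
\Lambda(\tau)=\sum_\pm\E^{\pm\I(\vartheta+q\tau^2)}\operatorname{erf}(\sqrt{\pm\I q}\,\tau)
=2\sum_{l\ge0}\frac{\cos(\vartheta+\frac{2l+1}4\pi)}{\Gamma(l+\frac32)}\,(\sqrt q\,\tau)^{2l+1}.
\]
Let $2\I\kappa_k=(\log\rho_k)'(0)$. Then $\kappa_k=\kappa+O(\eps t^{1/3})\to\kappa$. Since $\log\rho=2\I\kappa u+O(u^3)$, we get
\[
\eps^{-1}\log(\rho_k/\rho_k^A)\to\Lambda(\tau)-\Lambda'(0)\tau .
\]

For $|u|\le4\eta R$ we also have the bound
\[
|(\rho_k/\rho_k^A)^{\pm1}-1|\le C\eps|\tau|^3\E^{C|\tau|^2},
\]
with the upper sign on the slit and the lower sign on the support of $\db\chi$. For $|\tau|\le1$ it follows from the convergence just proved. For $|\tau|\ge1$ we use $k|\im\theta|\le C|\tau|^2$, and the fact that $\log(D_k/D)=O(\eps)$ in any cone $y\ge c|x|$.

Hence $\|\ti V_k\|\le C\eps t^{1/3}\E^{-c|\tau|^3}$ for $|u|\le\eta R$. Altogether $\|N\|_1=O(t^{-1})$ and $\sup P_N\to0$. Lemma \ref{lsn} gives $e_0=\mathcal C\hat f_0+o(t^{-1})$ near $\pm p$.

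\emph{Step 4: Evaluation.} The cutoff in $\Theta_1$ contributes at most $C_0/t$ to $\mathcal C\hat f_0$. The constant $C_0$ does not depend on $M$, because $\kappa_k\to\kappa$.

In the integral over $|v|\le\eta R$, smooth factors may be frozen at $v=0$ at a cost of $o(t^{-1})$. Symmetrizing in $v\mapsto-v$ and using $\det\Theta=1$, we find that this integral is $\pi^{-1}J\hat f_0(0)K(u)+o(t^{-1})$, where
\[
J=\int_{|v|\le\eta R}(\nu_k-\nu_k^A)(v)\,f_0^A(-v)^2\,dA(v).
\]

We pass to the limit by dominated convergence. In the lens we apply Stokes' theorem and turn the two resulting rays to $\arg\tau=\pm\frac\pi3$. For the slit we use the mean value property of $(F_1^A)^2$. With \eqref{conn} this gives $J=-2\pi\eps\,\tau'(0)^{-1}(\mathcal I+o(1))$, where
\[
\mathcal I=\int_0^\infty s\Ai(s^2)^2\Big(\Lambda(s)+\sum_\pm\E^{\pm\I\pi/3}\Lambda(\E^{\pm\I\pi/3}s)\Big)ds .
\]
The bracket multiplies the monomial $\tau^{2l+1}$ by $3$ if $l\equiv2\pmod3$, and by $0$ otherwise. In particular the linear term plays no role, and
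\[
\mathcal I=6\sum_{l=2,5,8,\dots}\frac{q^{l+1/2}\cos(\vartheta+\frac{2l+1}4\pi)}{\Gamma(l+\frac32)}\int_0^\infty s^{2l+2}\Ai(s^2)^2ds .
\]

The cosines for $l=2$ and $l=5$ cannot both vanish. So we can choose $q$, independently of $M$, with $\mathcal I\ne0$. Then $t|J|\to cM$, and Lemma \ref{lrec}(b) yields
\[
\liminf_{k\to\infty}t\,|b_k(n,t)-\hat b_k(n,t,\xi)|\ge cM-C,
\]
with $c,C>0$ independent of $M$. For large $M$ this contradicts \eqref{unif}.
\end{proof}

\section{Discussions}
The functions
\[
\tfrac1{2a}\,a\big(-n-1,\tfrac t{2a}\big),\qquad \tfrac1{2a}\big(b-b(-n,\tfrac t{2a})\big)
\]
form another Toda shock wave satisfying \eqref{mom}, with left background constants $\frac1{4a}$ and $\frac b{2a}$. This reflection exchanges the two bands. Our theorems therefore carry over to the left modulation region for every $a>0$.

Near the wave front, \eqref{whit} gives $\xi_{cr}-\xi\le C\delta_0(1+|\log\delta_0|)$. So the right side of \eqref{main} tends to zero whenever $(\xi_{cr}t-n)/\log t\to\infty$. In the remaining zone of logarithmic width, where the asymptotic solitons of \cite{BEK} are found, Theorem \ref{th1} gives no convergence. We have not proved that the factor $(\gamma-E_0)^{-1}$ in \eqref{main} is optimal.

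\end{document}
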